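\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\title{Venttsel problems without boundary diffusion:\\ the sharp threshold for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}\label{sec1}

A diffusion in a smooth bounded domain $\Omega\subset\R^n$ is described by a second-order elliptic operator $\CL$ and a boundary condition. By a theorem of A.D.~Venttsel \cite{V59}, the admissible local boundary conditions are made of five ingredients: diffusion along the boundary, drift along the boundary, reflection, absorption and stickiness. The basic converse question is whether such data determine the process. In analytic terms, one asks whether the boundary value problem has only one solution.

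Away from the boundary, very little is needed. It is enough that the principal coefficients $a^{ij}$ of $\CL$ be continuous \cite{SV69} or have vanishing mean oscillation \cite{CFL91,CFL93}, although measurability is not enough for $n\ge3$ \cite{Na97}. Apushkinskaya, Nazarov, Palagachev and Softova showed that the \textit{VMO} hypothesis also suffices for elliptic \cite{ANPS21} and parabolic \cite{ANPS22} Venttsel problems, provided that the diffusion along the boundary is \textit{uniformly nondegenerate}. The boundary drift $\bb$ is then a lower-order term and may be merely measurable.

In applications the boundary diffusion comes from a thin film around $\Omega$, and the film may be absent (see \cite{AN00}). Then $\bb$ enters the principal part of the boundary operator, and $\n+\bb$ gives the direction of an oblique reflection. In this case the known uniqueness theorems ask far more of $\bb$ than of $a^{ij}$. Stroock and Varadhan \cite{SV71} take continuous $a^{ij}$ and a Lipschitz field. The field is Lipschitz in the \textit{VMO} theory of \cite{MP98,Ta20}, and H\"older continuous in that of \cite{DL18}. To our knowledge, no result for general continuous $a^{ij}$ goes beyond fields with a H\"older or Dini-type modulus; see \cite{Lie13} for an account of the subject. For the Laplacian in a half-space, on the other hand, the boundary process is a Cauchy process with drift, and continuity of the drift is sufficient (see \cite{CMP20} and the references there). One could therefore expect uniqueness whenever all the coefficients are continuous.

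We show that this is false, and we find the borderline. Let $\sigma$ be the modulus of continuity of $\bb$. If
\begin{equation}\label{good}
\sigma(r)=O\big(|\log r|^{-1/2}\big)\qquad\text{as } r\to0,
\end{equation}
then for all $a^{ij}\in\textit{VMO}$, in every dimension, the problem has a unique solution. This solution is the limit of the solutions from \cite{ANPS21} as the boundary diffusion vanishes, and the reflecting diffusion, sticky or not, is unique in law (Theorem~\ref{main} and Corollary~\ref{law}). Conversely, for \textit{every} modulus such that
\begin{equation}\label{bad}
\sigma(r)\,|\log r|^{1/2}\to\infty\qquad\text{as } r\to0,
\end{equation}
all three conclusions can fail (Theorem~\ref{counter}). They fail in the unit disc, with continuous $a^{ij}$, for data arbitrarily close to those of the Neumann problem for the Laplacian. Thus the Stroock--Varadhan theorem on continuous coefficients does not extend to reflecting diffusions, even in the plane, where the Dirichlet problem is well posed for all measurable $a^{ij}$.

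No coercive estimate in $W^2_p$ is available under \eqref{good}. We work instead with the Green function $m$ and the boundary Green measure $\mu$, and we do not rely on any absolute continuity of $\mu$. Nonnegative adjoint solutions have long been studied in the interior \cite{Ba84,Es94}. We show that the pair $(m,\mu)$ is asymptotically constant at small scales up to the boundary. We then prove a square function estimate for the gradient in $L^2(\mu)$. It implies that the tangential gradient grows like $o(\sqrt N)$ over $N$ dyadic scales, which matches \eqref{good}. The square root has the same origin as in Makarov's theorem on Bloch functions \cite{Ma85}, and the resulting inequality resembles that of Brezis and Gallouet \cite{BG80}.

In the counterexample, $a^{ij}$ oscillates in a lacunary sequence of layers near the boundary. Such layers are a classical source of singular elliptic measures \cite{MMS82}, and coefficients adapted to a lacunary series appear, for the Beltrami equation, in \cite{AIPP15}. The new point is that the value of the drift can be read off from a $\mu$-typical boundary point. We define $\bb$ at each point by means of this reading, and the resulting field is consistent with two different measures $\mu$.

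The coefficients are independent of time throughout. The last section lists some questions that remain open.

\section{Auxiliary results}\label{sec2}

\subsection{Basic notation}

We write $x=(x',x_n)$ and $\R^n_+=\{x_n>0\}$, and we identify $\R^{n-1}$ with $\partial\R^n_+$. Repeated tensor indices are summed.

\noindent
$\Omega\subset\R^n$, $n\ge2$, is a bounded domain with $\partial\Omega\in\C^2$ and outward unit normal $\n$. The function $\varrho\in\C^2(\overline\Omega)$ equals the distance to $\partial\Omega$ near $\partial\Omega$.

\noindent
$Du=(D'u,D_nu)$ is the gradient, and $du$ is the tangential gradient on $\partial\Omega$. Thus $d_id_i$ is the Laplace--Beltrami operator.

\noindent
$B_r(x)$ is a ball in $\R^n$. For $z\in\R^{n-1}$, $K_r(z)\subset\R^{n-1}$ is the open cube with center $z$ and side $2r$, and $K_r^+(z)=K_r(z)\times(0,r)$. The center is omitted if $z=0$.

\noindent
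$\fint$ is the mean value with respect to the indicated measure. An absolutely continuous measure and its density are denoted by the same letter.

\noindent
We fix $p=2n$, so that $W^2_p(\Omega)\subset\C^{1,1/2}(\overline\Omega)$. The letter $C$ denotes constants that may change from line to line.

\subsection{The problem and its regular cases}

Let
$$
\CL:=-a^{ij}D_iD_j+b^iD_i+c,\qquad
\CB:=\partial_\n+\beta^id_i+\gamma,\qquad
\CB_\eps:=\CB-\eps\, d_id_i,
$$
where $0\le\eps\le1$. The coefficients are Borel functions such that
\begin{gather}
a^{ij}=a^{ji}\in\textit{VMO}(\Omega),\label{L1}\tag{L1}\\
\nu|\xi|^2\le a^{ij}(x)\xi_i\xi_j\le\nu^{-1}|\xi|^2\quad\forall x\in\Omega,\ \xi\in\R^n,\quad \nu=\mathrm{const}>0,\label{L2}\tag{L2}\\
b^i \text{ and } c \text{ are bounded},\qquad \inf c>0,\label{L3}\tag{L3}\\
\bb=(\beta^i) \text{ is a continuous tangent field},\qquad 0\le\gamma\in\C(\partial\Omega).\label{B1}\tag{B1}
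\end{gather}
Condition \eqref{L1} means that the mean oscillation of $a^{ij}$ over $B_r(x)\cap\Omega$ tends to zero with $r$, uniformly in $x$. Every continuous strictly oblique derivative takes the form $\partial_\n+\beta^id_i$ after division by its normal component.

Given $f\in L^\infty(\Omega)$ and $g\in\C(\partial\Omega)$, we consider the problem
\begin{equation}\label{P}
\CL u=f\quad\text{in }\Omega,\qquad \CB u=g\quad\text{on }\partial\Omega
\end{equation}
and its counterpart with boundary diffusion,
\begin{equation}\label{Peps}
\CL u=f\quad\text{in }\Omega,\qquad \CB_\eps u=g\quad\text{on }\partial\Omega.
\end{equation}
The boundary condition in \eqref{P} is understood in the viscosity sense. A function $u\in\C(\overline\Omega)\cap W^2_{p,\mathrm{loc}}(\Omega)$ is a \textit{subsolution} if $\CL u\le f$ a.e., and $\CB\phi(x)\le g(x)$ whenever $\phi\in\C^1(\overline\Omega)$ touches $u$ from above at $x\in\partial\Omega$. \textit{Supersolutions} are defined symmetrically, and a \textit{solution} is both.

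We call \eqref{Peps} \textit{regular} if $\eps>0$, or if $\eps=0$ and $\bb,\gamma,g$ are Lipschitz. For a large constant $A$, the function $w_0=A-\varrho>0$ satisfies
\begin{equation}\label{w0}
\CL w_0\ge1,\qquad \CB_\eps w_0\ge1
\end{equation}
for all $\bb$, $\gamma$ and $\eps$. Together with the Aleksandrov--Bony maximum principle, this gives the comparison principle for strong solutions. The next statement therefore follows from \cite[Theorems 2.3 and 2.4]{DL18} when $\eps=0$, and from the coercive estimate and Fredholm property of \cite[Sections 3 and 5]{ANPS21} when $\eps>0$.

\begin{prop}\label{regular}
For $f\in L^p(\Omega)$, a regular problem has a unique strong solution $u\in W^2_p(\Omega)$, with trace in $W^2_p(\partial\Omega)$ if $\eps>0$. It depends continuously on $f$ and is nonnegative if $f,g\ge0$. For $\eps=0$,
\begin{equation}\label{coercive}
\|u\|_{W^2_p(\Omega)}\le C\big(\|u\|_{L^p(\Omega)}+\|f\|_{L^p(\Omega)}+\|g\|_{W^{1-1/p}_p(\partial\Omega)}\big).
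\end{equation}
Here $C$ depends only on $n$, $\nu$, the \textit{VMO}-moduli of $a^{ij}$, the bounds for $b^i$ and $c$, the Lipschitz norms of $\bb$ and $\gamma$, and the local $\C^2$ character of $\partial\Omega$.
\end{prop}

\begin{lemma}\label{limit}
Let Lipschitz data $\bb_k,\gamma_k,g_k$, subject to \eqref{B1}, converge uniformly to $\bb,\gamma,g$. Then the corresponding strong solutions $u_k$ with $\eps=0$ are precompact in $\C(\overline\Omega)$, and every limit point solves \eqref{P}.
\end{lemma}

\begin{proof}
We have $|u_k|\le Cw_0$. The H\"older estimate up to the boundary for oblique derivative problems (\cite{Lie87}, \cite[Ch.~1]{Lie13}) does not involve the Lipschitz norms of the data, and gives precompactness. By the interior $W^2_p$ estimate \cite{CFL91}, a limit $u$ satisfies $\CL u=f$.

Suppose that $\phi$ touches $u$ from above at $\hat x\in\partial\Omega$ and $\CB\phi(\hat x)>g(\hat x)$. On $\overline\Omega\cap \overline{B_r(\hat x)}$ put
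$$
\phi_r(x)=u(\hat x)+D\phi(\hat x)\cdot(x-\hat x)+\frac\delta r\Big(|x-\hat x|^2+A\varrho\,(r-\varrho)\Big)-\frac{\delta r}2 .
$$
Choose $A$ large, then $\delta$ small, and then $r$ small. With a positive margin, we get $\CL\phi_r>f$, $\CB\phi_r>g$ on $\partial\Omega\cap B_r(\hat x)$, and $\phi_r>u$ on $\overline\Omega\cap\partial B_r(\hat x)$. The maximum principle gives $u_k(\hat x)\le u(\hat x)-\delta r/2$ for large $k$, a contradiction. The supersolution property is proved in the same way.
\end{proof}

Thus \eqref{P} always has a solution, and only uniqueness is in question.

\subsection{Green pairs}

A \textit{Green pair} for $(\CL,\CB_\eps)$ with pole $x^0\in\overline\Omega$ consists of finite nonnegative measures $m$ on $\Omega$ and $\mu$ on $\partial\Omega$ such that
\begin{equation}\label{green}
\phi(x^0)=\int_\Omega\CL\phi\,dm+\int_{\partial\Omega}\CB_\eps\phi\,d\mu\qquad\forall\phi\in\C^2(\overline\Omega).
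\end{equation}
For a regular problem, the positive functional $(f,g)\mapsto u(x^0)$ is represented by a Green pair. The following bound uses the classical Monge--Amp\`ere argument of Aleksandrov and Krylov.

\begin{lemma}\label{bounds}
For every Green pair, $m$ is absolutely continuous and
$$
\|m\|_{L^{n/(n-1)}(\Omega)}+\mu(\partial\Omega)\le C,
$$
where $C$ depends only on $\CL$, $\Omega$, $\sup|\bb|$ and $\sup\gamma$. In particular, for $\eps=0$ the identity \eqref{green} holds for all $\phi\in W^2_p(\Omega)$.
\end{lemma}

\begin{proof}
Taking $\phi=w_0$ bounds both masses. Let $\Omega\subset B_R(0)$, and let $h$ be smooth and positive on $\overline{B_{2R}(0)}$. There is a convex function $\phi$, smooth in this ball and zero on its boundary, with $\det D^2\phi=h^n$. It satisfies $\|\phi\|_{\C^1(\overline\Omega)}\le C\|h\|_{L^n}$; see \cite[Chs.~9 and 17]{GT01}. Moreover $a^{ij}D_iD_j\phi\ge n\nu h$, and $-d_id_i\phi\le C|D\phi|$ by convexity. So \eqref{green} gives $\int h\,dm\le C\|h\|_{L^n}$.
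\end{proof}

\begin{lemma}\label{duality}
Suppose that $(\CL,\CB)$ has only one Green pair $(m,\mu)$ with pole $x^0$. If $\underline u$ is a subsolution and $\overline u$ is a supersolution of \eqref{P}, then
$$
\underline u(x^0)\le\int_\Omega f\,dm+\int_{\partial\Omega}g\,d\mu\le\overline u(x^0).
$$
\end{lemma}

\begin{proof}
On $L^p(\Omega)\times\C(\partial\Omega)$ define
$$
\pi(f,g)=\inf\big\{w(x^0)\colon\ w\in W^2_p(\Omega),\ \CL w\ge f,\ \CB w\ge g\big\}.
$$
Solving a Neumann problem and adding a multiple of $w_0$, we find $\pi(f,g)\le C(\|f\|_{L^p}+\sup|g|)$. The maximum principle gives $\pi(0,0)=0$. Hence $\pi$ is finite and sublinear.

By the Hahn--Banach theorem, some linear functional below $\pi$ agrees with $\pi$ at the given pair $(f,g)$. This functional is bounded and positive, and it sends $(\CL w,\CB w)$ to $w(x^0)$. It is therefore a Green pair, and $\pi(f,g)=\int f\,dm+\int g\,d\mu$.

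If $w$ is admissible in the infimum and $\delta>0$, then $\underline u-w-\delta w_0$ has no positive maximum, either in $\Omega$ or on $\partial\Omega$. Thus $\underline u(x^0)\le\pi(f,g)$. Changing signs gives the second inequality.
\end{proof}

\section{Unique solvability under a logarithmic condition}\label{sec3}

In this section we assume \eqref{L1}--\eqref{L3}, \eqref{B1} and
\begin{equation}\label{B2}\tag{B2}
|\bb(x)-\bb(y)|\le\Lambda\,\big|\log|x-y|\big|^{-1/2}\qquad\text{for } x,y\in\partial\Omega,\ |x-y|\le\tfrac12 .
\end{equation}
The constant $\Lambda$ is arbitrary. The following \textit{a~priori} estimate takes the place of the coercive one.

\begin{thm}\label{apriori}
Let $(m,\mu)$ be a Green pair for $(\CL,\CB)$ with pole in $\Omega$. There are a constant $C$ and a sequence $\vartheta_N=o(\sqrt N)$ such that, for all large $N$ and all $u\in W^2_p(\Omega)$,
\begin{equation}\label{key}
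\|du\|_{L^2(\mu)}\le\vartheta_N\Big(\|\CL u\|_{L^2(m)}+\|\CB u\|_{L^2(\mu)}+\sup_\Omega|u|\Big)+C\,2^{-N/2}\|u\|_{W^2_p(\Omega)} .
\end{equation}
\end{thm}

We begin by localizing. The identity \eqref{green} with $\phi=u^2$ gives
\begin{equation}\label{energy}
\nu\int_\Omega|Du|^2\,dm\le\int_\Omega u\,\CL u\,dm+\int_{\partial\Omega}u\,\CB u\,d\mu .
\end{equation}
So the bracket in \eqref{key} controls $\|Du\|_{L^2(m)}$, and it grows by at most a constant factor when $u$ is multiplied by a cut-off function. We may therefore suppose that $u$ is supported in a fixed compact part of a small boundary chart which does not contain the pole.

Flatten the boundary and absorb positive bounded factors into $m$ and $\mu$. For $\phi\in W^2_p$ supported in the chart, \eqref{green} becomes
\begin{equation}\label{flat}
\int_{\R^n_+}\big(L\phi+\tilde b^iD_i\phi+\tilde c\phi\big)\,dm+\int_{\R^{n-1}}\big(B\phi+\tilde\gamma\phi\big)\,d\mu=0,
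\end{equation}
where $\tilde b^i,\tilde c,\tilde\gamma$ are bounded and
$$
L=a^{ij}D_iD_j,\qquad a^{nn}=1,\qquad B=D_n+\beta(x')\cdot D' .
$$
The new coefficients satisfy \eqref{L1}, \eqref{L2} and \eqref{B2}, with other constants. After a shear and a reduction of the chart, $|\beta|\le1/20$. Below, all centers lie in a fixed compact part of the chart and all radii are small. We may assume that $\mu$ does not vanish identically there.

For a point $z\in\overline{\R^n_+}$ and $r>0$, let $m_{z,r}$ be the mean value of $m$ over $B_r(z)\cap\R^n_+$. The \textit{rescaling at $(z,r)$} replaces $a^{ij}(x)$, $\beta(x')$, $m(x)$ and $\mu(\cdot)$ by
$$
a^{ij}(z+rx),\qquad\beta(z'+rx'),\qquad \frac{m(z+rx)}{m_{z,r}},\qquad \frac{\mu(z+r\,\cdot)}{r^{n-1}m_{z,r}} .
$$
It preserves \eqref{flat} and makes the lower-order coefficients $O(r)$.

The proof of Theorem~\ref{apriori} rests on three lemmas.

\begin{lemma}\label{blowup}
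The means $m_{z,r}$ are positive. Let $a_k^{ij},\beta_k,m_k,\mu_k$ be the rescalings at $(z_k,r_k)$, where $z_k\in\R^{n-1}$ and $r_k\to0$. Along a subsequence there are constants $\bar a^{ij}$, $\bar\beta$ such that
$$
a^{ij}_k\to\bar a^{ij},\quad m_k\to1,\quad m_k^{-1}\to1\qquad\text{in }L^q_{\mathrm{loc}}(\overline{\R^n_+})\ \text{ for all } q<\infty,
$$
$\beta_k\to\bar\beta$ locally uniformly, and $\mu_k\to dx'$ weakly.
\end{lemma}

We write $L_k,B_k$ for the rescaled operators and $\bar L,\bar B$ for their limits.

\begin{proof}
\textit{Step 1. Doubling.} After a dilation, test \eqref{flat} with $\phi=\zeta^l$. Here $\zeta=(1-|x-\hat x|^2)_+$, $\hat x_n\ge1/10$, and $l$ is large, depending on $n$ and $\nu$. We have $B\phi\ge\frac l{10}\zeta^{l-1}$, and $L\phi\ge l\zeta^{l-2}$ outside $B_{1/20}(\hat x)$. These terms absorb the lower-order ones, so
$$
m(B_{9/10}(\hat x))+\mu(B_{9/10}(\hat x))\le C\,m(B_{1/20}(\hat x)).
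$$
Every point of the closed half-space is within distance $1/10$ of such an $\hat x$. In the original variables this gives
\begin{equation}\label{doubling}
m(B_{4r}(z))+r\mu(B_{4r}(z))\le C\,m(B_r(z)),\qquad z\in\overline{\R^n_+}.
\end{equation}
In particular, if $m$ vanished on one ball, then $m$ and $\mu$ would vanish throughout.

\medskip
\textit{Step 2. Weak limits.} The convergence of the coefficients follows from \eqref{L1} and the continuity of $\beta$. By \eqref{doubling}, the masses of $m_k$ and $\mu_k$ on $B_R(0)$ are at most $CR^C$ for $R\ge1$ and large $k$. The proof of Lemma~\ref{bounds}, with $\phi$ multiplied by a cut-off function, bounds $m_k$ in $L^{n/(n-1)}_{\mathrm{loc}}(\overline{\R^n_+})$. Weak limits $\bar m,\bar\mu\ge0$ therefore satisfy $\int\bar L\phi\,d\bar m+\int\bar B\phi\,d\bar\mu=0$ for smooth $\phi$ with bounded support.

Mollify $\bar m$ and $\bar\mu$ in $x'$. The equation $\bar L\bar m=0$ then makes $\bar m$ smooth up to the boundary. Integration by parts gives
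$$
\bar m=\bar\mu,\qquad D_n\bar m+\sum_{i<n}(2\bar a^{in}-\bar\beta^i)D_i\bar m=0\qquad\text{on }\R^{n-1}.
$$
By the local derivative estimates for oblique problems with constant coefficients \cite{ADN59}, a solution of polynomial growth is a polynomial. A nonnegative $\bar L$-harmonic polynomial in $\R^n_+$ has the form $c_0+c_1x_n$, by the Poisson representation. The boundary condition forces $c_1=0$. Removing the mollification and using the normalization, we get $\bar m=1$ and $\bar\mu=dx'$.

\medskip
\textit{Step 3. Strong convergence.} Let $1<s<n/(n-1)$. Then $(\bar a^{ij}-a_k^{ij})m_k\to0$ in $L^s_{\mathrm{loc}}$, so $\bar Lm_k\to0$ in $W^{-2}_{s,\mathrm{loc}}(\R^n_+)$. By the Calder\'on--Zygmund estimate, on each interior ball $m_k$ is the sum of an $\bar L$-harmonic function and a term that tends to zero in $L^s$. Together with Step~2 and equi-integrability, this gives $m_k\to1$ in $L^1_{\mathrm{loc}}(\overline{\R^n_+})$.

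The same argument applies to interior centers whose heights are much larger than $r_k$. The limit domain is then $\R^n$, and the usual Liouville theorem is used. Hence, uniformly over cubes $I\subset\R^n_+$,
$$
\fint_I\Big|\frac m{m_I}-1\Big|\,dx\to0\quad\text{as }|I|\to0,\qquad m_I=\fint_Im\,dx .
$$
The set $\{m=0\}$ thus has no density points, and $\log m$ is finite a.e.

We now use the John--Str\"omberg theorem \cite{St79}: if on every subcube $I$ of a cube a function is within $t$ of a constant outside a set of measure $|I|/4$, then its \textit{BMO} norm on that cube is at most $C(n)t$. It shows that the \textit{BMO} norms of $\log m_k$ on fixed cubes tend to zero. The John--Nirenberg inequality then bounds $m_k^{\pm1}$ in every $L^q_{\mathrm{loc}}$ for large $k$, and the lemma follows.
\end{proof}

Arguing by contradiction, we deduce from Lemma~\ref{blowup} that for small $r$
\begin{equation}\label{mu-doubling}
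0<\mu(K_{2r}(z))\le C\mu(K_r(z)),\qquad r\mu(K_r(z))\le C\,m(K^+_r(z)).
\end{equation}
In the same way, using the Arzel\`a--Ascoli theorem, we find a nondecreasing function $\eta$ with $\eta(0+)=0$ such that
\begin{equation}\label{mu-flat}
\Big|\fint_{K_r(z)}\psi\,d\mu\Big|\le\eta(r)\,r\sup|D'\psi|\qquad\text{if }\psi\in\C_0^\infty(K_r(z)),\ \int\psi\,dx'=0 .
\end{equation}

We measure the oscillation of $h\in L^2(\mu)$ by the seminorm
$$
\Theta_h(z,r)=\inf_{t}\,\sup\Big\{\Big|\fint_{K_r(z)}(h-t)\psi\,d\mu\Big|\colon\ \psi\in\C_0^\infty(K_r(z)),\ |D'\psi|\le\frac1r\Big\},
$$
where $t$ runs over constants. For a vector function we add the seminorms of the components.

\begin{lemma}\label{LP}
There is a constant $C$ such that for all large $N$
\begin{equation}\label{LP1}
\sum_{j\ge N}\int\Theta_h(z,2^{-j})^2\,d\mu(z)\le C\|h\|^2_{L^2(\mu)} .
\end{equation}
If each function $\lambda_j\ge0$ is constant on the dyadic cubes of side $2^{-j-1}$, then
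\begin{equation}\label{LP2}
\sum_{N\le j<2N}\int\lambda_j(z)\,\Theta_\beta(z,2^{-j})^2\,d\mu(z)\le\frac CN\int\max_{N\le j<2N}\lambda_j\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
There are finitely many shifted dyadic grids such that each $K_{2^{-j}}(z)$ lies in a cube $I$ of side $2^{3-j}$ from one of them. For that grid, let $\mathbb E_l$ be the conditional expectation with respect to $\mu$ on cubes of side $2^{-l}$, and let $\Delta_l=\mathbb E_{l+1}-\mathbb E_l$. For an admissible $\psi$,
$$
\int_I(h-\mathbb E_{j-3}h)\psi\,d\mu=\sum_{l\ge j-3}\int_I\Delta_lh\,\Delta_l\psi\,d\mu,\qquad|\Delta_l\psi|\le C2^{j-l}.
$$
By \eqref{mu-doubling} and the Cauchy inequality,
$$
\Theta_h(z,2^{-j})^2\le C\sum_{l\ge j-3}2^{j-l}\,\mathbb E_{j-3}|\Delta_lh|^2(z).
$$
Sum over the grids and over $j$, and integrate. The orthogonality of the $\Delta_lh$ gives \eqref{LP1}.

Let $I$ be a dyadic cube of side $2^{-l-1}$, $l\ge N$, with center $z_I$. Apply \eqref{LP1} to the function $\beta-\beta(z_I)$ restricted to $5I$. By \eqref{B2},
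$$
\sum_{j\ge l}\int_I\Theta_\beta(z,2^{-j})^2\,d\mu(z)\le\frac CN\,\mu(I).
$$
For $t>0$, sum this over the maximal cubes among those of side $2^{-j-1}$, $N\le j<2N$, on which $\lambda_j>t$. Integration in $t$ gives \eqref{LP2}.
\end{proof}

Fix an even function $\varphi\in\C_0^\infty(K_{1/2})$ with integral one, and write $\varphi_r=r^{1-n}\varphi(\cdot/r)$. For $u\in W^2_p$ define the averaged tangential gradient and the excess by
$$
P(\cdot,r)=\varphi_r*D'u(\cdot,0),\qquad
E(z,r)=\bigg(\fint_{K_r^+(z)}\Big|Du-\fint_{K_r^+(z)}Du\,dx\Big|^{3/2}dx\bigg)^{2/3}.
$$
By the trace and Poincar\'e inequalities,
\begin{equation}\label{P-mean}
\Big|P(z,r)-\fint_{K_r^+(z)}D'u\,dx\Big|\le CE(z,r).
\end{equation}

\begin{lemma}\label{excess}
For every $\varkappa\in(0,1)$ there are negative powers of two $\tau$ and $\delta$, and constants $C$ and $r_0$, such that for all $r\le r_0$ and $u\in W^2_p$
\begin{multline}\label{excess1}
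E(z,\tau r)\le\varkappa E(z,r)+\varkappa\Big(\fint_{K_r(z)}E(\cdot,\delta r)^2\,d\mu\Big)^{1/2}\\
+Cr\Big(\fint_{K_r^+(z)}|Lu|^2\,dm\Big)^{1/2}+C\,\Theta_{Bu}(z,r)+C\,|P(z,r)|\,\Theta_\beta(z,r).
\end{multline}
\end{lemma}

\begin{proof}
We choose $\delta<\tau<1/8$ at the end. Suppose that \eqref{excess1} fails with $C=k$ for some $u_k$, $z_k$ and $r_k\to0$. Rescale at $(z_k,r_k)$, apply Lemma~\ref{blowup}, and normalize $u_k$ so that its excess satisfies $E_k(0,\tau)=1$. Then
\begin{equation}\label{normal}
E_k(0,1)\le\varkappa^{-1},\qquad\fint_{K_1}E_k(\cdot,\delta)^2\,d\mu_k\le\varkappa^{-2}.
\end{equation}

Subtract from $u_k$ an affine function with tangential gradient $P_k(0,1)$, so that the difference $v_k$ and its derivative $D_nv_k$ have mean zero over $K_1^+$. By \eqref{P-mean}, $\|v_k\|_{W^1_{3/2}(K_1^+)}\le C/\varkappa$. Since $\Theta$ is a seminorm that ignores constants, there are numbers $t_k$ such that
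\begin{equation}\label{small}
\int_{K_1^+}|L_kv_k|^2\,dm_k\to0,\qquad\int(B_kv_k-t_k)\psi\,d\mu_k\to0 .
\end{equation}
Here and below, $\psi$ is any smooth function with compact support in $K_1\times[0,1)$.

As $m_k^{-1}$ is bounded in $L^3$, we have $L_kv_k\to0$ in $L^{3/2}(K_1^+)$. The interior $W^2_{3/2}$ estimate \cite{CFL91} allows us to assume that $v_k\to v$ weakly in $W^1_{3/2}(K_1^+)$, and strongly on compact subsets of $K_1^+$. Also $\bar Lv=0$.

We next find the boundary condition for $v$. Test \eqref{flat} with $x_n\psi(1+v_k^2)^{1/2}$, $\psi\ge0$. Since $L_k(1+v_k^2)^{1/2}\ge-|L_kv_k|$, the integrals $\int\psi|v_k|\,d\mu_k$ are bounded. Now test with $x_n\psi v_k$. Since $a_k^{ij}m_k\to\bar a^{ij}$ in $L^3$,
$$
\int\psi v_k\,d\mu_k\to-\int\big(2\bar a^{ij}D_iv\,D_j(x_n\psi)+v\bar L(x_n\psi)\big)dx=\int\psi v\,dx' .
$$
The last equality follows by integration by parts from $\bar Lv=0$. These two facts give $\int v_kB_k\psi\,d\mu_k\to\int v\bar B\psi\,dx'$. Finally, test with $\psi v_k$:
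\begin{align*}
\int\psi B_kv_k\,d\mu_k&\to-\int\big(2\bar a^{ij}D_iv\,D_j\psi+v\bar L\psi\big)dx-\int v\bar B\psi\,dx'\\
&=-\int\bar a^{ij}D_iv\,D_j\psi\,dx+\int v\sum_{i<n}(\bar a^{in}-\bar\beta^i)D_i\psi\,dx' .
\end{align*}
For a smooth $\bar L$-harmonic $v$, the last expression equals $\int\psi\bar Bv\,dx'$. By \eqref{small}, $t_k\to t$ with $|t|\le C/\varkappa$, and $v$ is a weak solution of $\bar Lv=0$, $\bar Bv=t$. Mollifying in $x'$ and applying \cite{ADN59}, we obtain
$$
|D^2v|\le C/\varkappa\quad\text{in }K^+_{1/2},
$$
where $C$ depends only on $n$ and $\nu$.

It remains to estimate $E_k(0,\tau)$. On $K_\tau\times(\delta,\tau)$ the gradients $Dv_k$ converge strongly, and $|Dv-Dv(0)|\le C\tau/\varkappa$. For the remaining strip, note that the means of $Dv_k$ over $K^+_\delta(z)$ converge to those of $Dv$ uniformly in $z\in K_{2\tau}$. Also $\mu_k(K_\delta(x'))\ge\delta^{n-1}$ for all $x'\in K_\tau$ when $k$ is large. By Fubini's theorem and \eqref{normal},
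\begin{align*}
\int_{K_\tau\times(0,\delta)}|Dv_k-Dv(0)|^{3/2}dx&\le C\delta\int_{K_{2\tau}}\fint_{K_\delta^+(z)}|Dv_k-Dv(0)|^{3/2}dx\,d\mu_k(z)\\
&\le C\delta\int_{K_{2\tau}}\big(E_k(z,\delta)+\varkappa^{-1}\big)^{3/2}d\mu_k(z)\le C\delta\varkappa^{-3/2}.
\end{align*}
Hence $1\le C\varkappa^{-1}\big(\tau+(\delta\tau^{-n})^{2/3}\big)$ with $C=C(n,\nu)$. This is false if first $\tau$ and then $\delta$ are chosen small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{apriori}]
By the localization above, we may assume
$$
\|Lu\|_{L^2(m)}+\|Du\|_{L^2(m)}+\|Bu\|_{L^2(\mu)}\le1 .
$$
Put $P_j=P(\cdot,2^{-j})$, $E_j=E(\cdot,2^{-j})$ and $\eta_j=\eta(2^{-j})$. For a large $j_0$ to be fixed later, set
$$
\mathsf p_j=\|P_j\|_{L^2(\mu)},\qquad\mathsf e_j=\|E_j\|_{L^2(\mu)},\qquad
S^2=\sum_{j\ge j_0}\mathsf e_j^2,\qquad H^2=\sum_{j\ge j_0}\frac{\mathsf p_j^2}{j^2}.
$$
Both sums are finite because $u\in\C^{1,1/2}$. Since $m^{-1}\in L^3$ near the boundary, $\mathsf p_j+\mathsf e_j\le C(j)$ for each $j$. Constants written as $C$ will not depend on $j_0$.

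\medskip
\textit{Step 1. Almost orthogonality of the increments of $P_j$.} We claim that
\begin{equation}\label{orth}
|\mathsf p_{j+1}^2-\mathsf p_j^2|\le C\eta_j\mathsf p_j\mathsf e_j+C\mathsf e_j^2 .
\end{equation}
For $i<n$ put $\varphi^i=-x_i\varphi$ and $W^i(\cdot,r)=\varphi^i_r*D'u(\cdot,0)$. Then $\partial_rP=D_iW^i$. As $\varphi$ is even, $W^i$ vanishes when $u$ is affine. So the trace and Poincar\'e inequalities give, for $2^{-j-1}\le r\le2^{-j}$,
\begin{equation}\label{local}
\sum_{l=0}^2r^l\Big(\big|(D')^l\big(P(\cdot,r)-P_j(z)\big)\big|+\big|(D')^lW^i(\cdot,r)\big|\Big)\le CE_j(z)\quad\text{in }K_{2^{-j-1}}(z).
\end{equation}
Now
$$
r\partial_r|P|^2=2rD_i(P\cdot W^i)-2rD_iP\cdot W^i ,
$$
and the last term is $O(E_j^2)$. Split $P\cdot W^i$ by a smooth partition of unity subordinate to cubes $K_{2^{-j-2}}(z)$ with bounded overlap. Apply \eqref{mu-flat} to the divergence of each piece. By \eqref{local},
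$$
\Big|\int rD_i(P\cdot W^i)\,d\mu\Big|\le C\eta_j\int(|P_j|+E_j)E_j\,d\mu .
$$
Integration against $dr/r$ proves \eqref{orth}.

Write $\mathsf p_j^2$ as $\mathsf p_{j_0}^2$ plus a telescoping sum, and use $\sum_{j>l}j^{-2}\le1/l$. Then \eqref{orth} yields
\begin{equation}\label{H}
H^2\le C(j_0)+C\eta_{j_0}HS+Cj_0^{-1}S^2 .
\end{equation}

\textit{Step 2. The term containing $\beta$.} Let $\lambda_j(z)$ be the supremum of $|P_j|^2$ over the dyadic cube of side $2^{-j-1}$ containing $z$. By \eqref{local}, $\lambda_j\le2|P_j|^2+CE_j^2$ and $|P_{j+1}-P_j|\le CE_j$. The maximum of a finite sequence is at most its mean plus its total variation. Therefore
$$
\max_{N\le j<2N}\lambda_j\le C\sum_{N\le j<2N}\Big(\frac{|P_j|^2}N+|P_j|E_j+E_j^2\Big).
$$
Apply \eqref{LP2} with $N=j_0,2j_0,4j_0,\dots$ and add the results:
\begin{equation}\label{beta-term}
\sum_{j\ge j_0}\int|P_j|^2\,\Theta_\beta(\cdot,2^{-j})^2\,d\mu\le C\big(H^2+HS+j_0^{-1}S^2\big).
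\end{equation}

\textit{Step 3. The square function estimate.} Take $L^2(\mu)$ norms in \eqref{excess1} with $r=2^{-j}$. By Fubini's theorem and \eqref{mu-doubling}, the second term on the right contributes at most $C\varkappa\|E(\cdot,\delta r)\|_{L^2(\mu)}$, with $C$ independent of $\varkappa$. The third contributes at most $Cr^{1/2}$. Fix $\varkappa$ small and take $\ell^2$ norms over $j\ge j_0$. Using \eqref{LP1} and \eqref{beta-term}, we get
$$
S\le C(j_0)+\tfrac12S+C\big(H^2+HS+j_0^{-1}S^2\big)^{1/2}.
$$
For large $j_0$ this gives $S^2\le C(j_0)+CH^2$. On the other hand, \eqref{H} gives
$$
H^2\le C(j_0)+C\big(\eta_{j_0}^2+j_0^{-1}\big)S^2.
$$
We can thus fix $j_0$, independently of $u$, so that $S\le C(j_0)$.

\medskip
\textit{Step 4. Conclusion.} Summing \eqref{orth} and using the Cauchy inequality, we obtain
$$
\max_{j_0\le j\le N}\mathsf p_j\le C(j_0)\Big(1+\sum_{j_0\le j<N}\eta_j^2\Big)^{1/2}=o(\sqrt N).
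$$
Since $|D'u(\cdot,0)-P_N|\le C2^{-N/2}\|u\|_{W^2_p}$, the estimate \eqref{key} follows.
\end{proof}

We can now prove the first main result.

\begin{thm}\label{main}
Assume \eqref{L1}--\eqref{L3}, \eqref{B1} and \eqref{B2}. Then $(\CL,\CB)$ has exactly one Green pair for each pole in $\Omega$. For all $f\in L^\infty(\Omega)$ and $g\in\C(\partial\Omega)$:
\begin{itemize}
\item[\bf 1.] The problem \eqref{P} has a unique solution $u$. Every subsolution lies below $u$, and every supersolution lies above $u$.
\item[\bf 2.] The strong solutions $u_\eps$ of \eqref{Peps} converge to $u$ locally uniformly in $\Omega$ as $\eps\to0$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{bounds}, the Green pairs of the regular problems \eqref{Peps} have weak limit points as $\eps\to0$. Each of these is a Green pair for $(\CL,\CB)$.

To prove uniqueness, mollify the boundary coefficients at the scale $2^{-N}$ and project the field onto the tangent planes. We get $\bb_N$ and $\gamma_N\ge0$ with Lipschitz constants at most $C2^N$, such that
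$$
\sup|\bb-\bb_N|\le CN^{-1/2},\qquad\sup|\gamma-\gamma_N|\to0.
$$
Let $g$ be Lipschitz, and let $u_N$ be the strong solution with these coefficients and $\eps=0$. By \eqref{w0}, $|u_N|\le C$. After dilation of $\Omega$ by $2^N$, the constant in \eqref{coercive} is independent of $N$. Scaling back gives $\|u_N\|_{W^2_p(\Omega)}\le C2^{2N}$.

Let $(m,\mu)$ be any Green pair with pole $x^0\in\Omega$, and put $h_N=\|\CB u_N-g\|_{L^2(\mu)}$. We have
$$
\CB u_N-g=(\bb-\bb_N)\cdot du_N+(\gamma-\gamma_N)u_N .
$$
Theorem~\ref{apriori}, with $4N$ in place of $N$, gives
$$
h_N\le CN^{-1/2}\big(\vartheta_{4N}(1+h_N)+1\big)+o(1).
$$
Hence $h_N\to0$, and by \eqref{green}
$$
\int_\Omega f\,dm+\int_{\partial\Omega}g\,d\mu=\lim_{N\to\infty}u_N(x^0).
$$
The right-hand side does not depend on the pair, so the pair is unique.

Statement 1 now follows from Lemmas~\ref{limit} and \ref{duality}. The Green pairs of \eqref{Peps} have only one weak limit point, so $u_\eps\to u$ pointwise in $\Omega$. Interior estimates make the convergence locally uniform.
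\end{proof}

We turn to the process itself. Put $\mathcal A=a^{ij}D_iD_j-b^iD_i$, and let $0\le\rho\in\C(\partial\Omega)$ be the stickiness. Following \cite{SV71}, a \textit{reflecting diffusion} is a pair of continuous adapted processes $(X,\ell)$ with these properties. The process $X$ takes values in $\overline\Omega$. The process $\ell$ starts at zero, is nondecreasing, and grows only when $X\in\partial\Omega$. Moreover, $\mathbf 1_{\partial\Omega}(X_t)\,dt=\rho(X_t)\,d\ell_t$, and
$$
\phi(X_t)-\int_0^t(\mathbf 1_\Omega\,\mathcal A\phi)(X_s)\,ds+\int_0^t(\partial_\n\phi+\beta^id_i\phi)(X_s)\,d\ell_s
$$
is a martingale for every $\phi\in\C^2(\overline\Omega)$. This process corresponds to the equation $\partial_tu=\mathcal Au$ with the nonstationary Venttsel condition $\rho\,\partial_tu+\partial_\n u+\beta^id_iu=0$.

\begin{cor}\label{law}
If $a^{ij}$, $b^i$ and $\bb$ are as in Theorem~\ref{main}, then the law of $X$ is determined by its starting point $x^0\in\overline\Omega$.
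\end{cor}

\begin{proof}
For $\lambda>0$, the measures
$$
m(\cdot)=\mathbf E\int_0^\infty e^{-\lambda t}\mathbf 1_{\{X_t\in\,\cdot\,\cap\Omega\}}\,dt,\qquad
\mu(\cdot)=\mathbf E\int_0^\infty e^{-\lambda t}\mathbf 1_{\{X_t\in\,\cdot\,\}}\,d\ell_t
$$
form a Green pair with $c=\lambda$ and $\gamma=\lambda\rho$. Let $f\in\C(\overline\Omega)$, and let $u$ solve \eqref{P} with $g=\rho f$. For $x^0\in\Omega$, Theorem~\ref{main} and Lemma~\ref{duality} give
\begin{equation}\label{resolvent}
\mathbf E\int_0^\infty e^{-\lambda t}f(X_t)\,dt=u(x^0).
\end{equation}

Let $x^0\in\partial\Omega$. Taking $\phi=\varrho$ shows that $\ell$ vanishes until $X$ enters $\Omega$, so $X$ enters $\Omega$ at once. Condition at the first time when its distance to $\partial\Omega$ equals $\delta$, and let $\delta\to0$. As $u$ is continuous, \eqref{resolvent} follows again.

The one-dimensional distributions are thus unique for every starting point. The usual conditioning argument \cite{SV69,SV71} gives uniqueness in law.
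\end{proof}

\section{Non-uniqueness with continuous coefficients}\label{sec4}

The second main result shows that \eqref{B2} is sharp.

\begin{thm}\label{counter}
Let $\Omega$ be the unit disc, let $\sigma>0$ be a nondecreasing function satisfying \eqref{bad}, and let $\varkappa\in(0,\frac14)$. There are $a^{ij}=a^{ji}\in\C(\overline\Omega)\cap\C^\infty(\Omega)$, a tangent field $\bb$ and a function $f\in\C^\infty_0(\Omega)$ such that
$$
|a^{ij}-\delta^{ij}|\le\varkappa,\qquad|\bb|\le\varkappa,\qquad \bb\in\C(\partial\Omega),\qquad|\bb(x)-\bb(y)|\le C\sigma(|x-y|),
$$
and the following hold for $\CL=-a^{ij}D_iD_j+1$, $\CB=\partial_\n+\beta^id_i$ and $g=0$.
\begin{itemize}
\item[\bf 1.] The problem \eqref{P} has two different solutions. Each is a uniform limit of strong solutions for smooth fields that converge uniformly to $\bb$.
\item[\bf 2.] At some point of $\Omega$, the strong solutions $u_\eps$ of \eqref{Peps} have no limit as $\eps\to0$.
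\item[\bf 3.] For some starting point there are two reflecting diffusions with $\rho=0$ whose laws differ.
\end{itemize}
\end{thm}

We first construct the data. Write the points of the punctured disc as $e^{\ii z}$, where $z=\theta+\ii y$ and $y\ge0$. Put
$$
M=1000,\qquad k_j=M^j,\qquad e_j(\theta)=e^{\ii k_j\theta}.
$$
In the construction and in the two lemmas below, the constants $C$ are absolute.

\medskip
\textit{The parameters.} Choose a nonincreasing sequence $\eta_s\to0$ with $\eta_1$ small. By \eqref{bad}, we can let it decrease so slowly that
\begin{equation}\label{slow}
\sum_s\eta_s^3=\infty,\qquad\eta_{s+1}^{-5}\le\inf_{r\le M^{-2s}}\sigma(r)|\log r|^{1/2}\quad\text{for large }s.
\end{equation}
Take a small $T_0\in(0,\frac12]$, put $J_0=0$, and define for $s\ge1$
$$
T_s=\frac{T_{s-1}}{1+\eta_s^3},\qquad\delta_s=T_{s-1}-T_s=\eta_s^3T_s,\qquad N_s=\big\lceil\eta_s^{-6}T_s^{-2}\big\rceil,\qquad J_s=J_{s-1}+N_s .
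$$
Then $T_s\to0$, so $T_s=\sum_{l>s}\delta_l$. The numbers $A_s=\eta_sN_sT_s\ge1$ satisfy
\begin{equation}\label{As}
N_s\le\eta_s^4A_s^2,\qquad\delta_sN_s=\eta_s^2A_s .
\end{equation}
The blocks $I_s=\{j\colon J_{s-1}<j\le J_s\}$ partition the positive integers. We set $\omega_j=\eta_s$ for $j\in I_s$.

Finally, choose $1=S_1<S_2<\dots$ such that
\begin{equation}\label{runs}
T_{S_{l+1}}\le\tfrac14\delta_{S_l}.
\end{equation}
Put $\xi_1=1$ and $\xi_s=(-1)^l$ for $S_l<s\le S_{l+1}$. These signs are needed only for statement 2.

\medskip
\textit{The interior operator.} Fix $\chi\in\C_0^\infty(1,2)$ with $0\le\chi\le2$ and $\int\chi=1$. Put
$$
F(z)=\sum_{j\ge1}e^{\ii k_jz},\qquad h(y)=\sum_{j\ge1}\omega_jk_j\chi(k_jy).
$$
On the $j$th \textit{layer} $\{1\le k_jy\le2\}$, the $j$th term of $F'$ dominates the others, and $|F'|\ge k_j/10$. Define $q=-\ii h/F'$ on the layers and $q=0$ elsewhere. Then $q$ is smooth for $y>0$, and $|q|\le20\omega_j$ on the $j$th layer. Let
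$$
L=\partial_\theta^2+\partial_y^2+\operatorname{Re}q\,(\partial_\theta^2-\partial_y)+\operatorname{Im}q\,(\partial_\theta\partial_y+\partial_\theta).
$$
This operator annihilates $1$ and $e^{\ii z}$. Hence $e^{2y}L=a^{ij}D_iD_j$ in Cartesian coordinates, with $|a^{ij}-\delta^{ij}|\le|q|$. These are the required coefficients. The principal part $L_0$ of $L$ acts on holomorphic functions of $z$ by $L_0\Phi=q\Phi''$, and on functions of $y$ as $\partial_y^2$.

\medskip
\textit{The boundary field.} Fix a smooth odd function $\Psi$ with $|\Psi|\le1$ and $\Psi=1$ on $[\frac16,\infty)$. Put $\beta_0=0$, and define functions of $\theta$ recursively by
\begin{equation}\label{beta-def}
\begin{gathered}
F_s=\sum_{j\in I_s}e_j,\qquad t_s=\frac{\operatorname{Im}\big[(1-\ii\beta_{s-1})F_s\big]}{A_s},\\
\psi_s=\Psi\Big(t_s+\frac{\xi_s}3\Big),\qquad\beta_s=\beta_{s-1}+\delta_s\psi_s .
\end{gathered}
\end{equation}
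The limit $\beta=\lim\beta_s$ is continuous, with $|\beta|\le T_0$ and $|\beta-\beta_s|\le T_s$. We take $\beta^id_i=-\beta\partial_\theta$, so that $\CB_\eps=-(\partial_y+\beta\partial_\theta+\eps\partial_\theta^2)$.

By induction,
\begin{equation}\label{beta-der}
|\beta_s'|\le k_{J_s},\qquad|\beta_s''|\le k_{J_s}^2 .
\end{equation}
Indeed, the bounds for $s-1$, together with $N_sk_{J_{s-1}}\le k_{J_s}$ and $A_s\ge1$, give $|\psi_s'|\le Ck_{J_s}$ and $|\psi_s''|\le Ck_{J_s}^2$. It remains to recall that $\delta_s\le T_0$ is small.

Let us check the modulus of continuity. For $l\le s$ we have $T_l\ge(1+\eta_s^3)^{s-l}T_s$, and so $J_s\le4\eta_s^{-9}T_s^{-2}$. Given a small $r$, choose $s$ with $k_{J_s}\le r^{-1/2}<k_{J_{s+1}}$. Then $r\le M^{-2s}$ and $|\log r|\le CJ_{s+1}$. By \eqref{beta-der} and \eqref{slow}, the values of $\beta$ at two points at distance $r$ differ by at most
$$
2T_s+2r^{1/2}\le C\eta_{s+1}^{-9/2}|\log r|^{-1/2}\le C\sigma(r).
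$$

\textit{Invariant pairs.} Consider a regular problem with parameter $\eps$, in which $\beta$ is replaced by a function $\tilde\beta$ with $|\tilde\beta|\le1$. Let $Rf$ be its solution for $g=0$. The operator $R$ is positive on $\C(\overline\Omega)$ and $R1=1$, so it has an invariant probability measure. Average the Green pairs over the pole with respect to this measure. We get a pair $(m,\mu)$ that obeys the bounds of Lemma~\ref{bounds}, and $m$ is the invariant measure itself. With $\hat m=e^{2y}m$, the identity \eqref{green} becomes
\begin{equation}\label{invariant}
\int_\Omega L\phi\,d\hat m+\int_{\partial\Omega}\big(\partial_y+\tilde\beta\partial_\theta+\eps\partial_\theta^2\big)\phi\,d\mu=0\qquad\forall\phi\in\C^2(\overline\Omega).
\end{equation}
We call $(m,\mu)$ an \textit{invariant pair for $(\tilde\beta,\eps)$}.

Let $\CW(\lambda)$ be the class of positive $\C^2$ functions $w(\theta)$ on the circle with $|w'|\le\lambda w$ and $|w''|\le\lambda^2w$. Note that $\CW(\lambda)\cdot\CW(\lambda')\subset\CW(\lambda+\lambda')$. Integration against such a weight plays the role of conditioning on the scale $1/\lambda$.

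\begin{lemma}\label{moments}
Let $(m,\mu)$ be an invariant pair for $(\tilde\beta,\eps)$, and let $1\le l\le l'$. Suppose that $w\in\CW(k_l/100)$ and that a complex $\C^2$ function $W(\theta)$ satisfies $|W|+|W'|/k_l+|W''|/k_l^2\le w$. Then
\begin{align}
\Big|\int W\sum_{j=l}^{l'}\big((1-\ii\tilde\beta)e_j-\omega_j\big)\,d\mu\Big|&\le C\int w\,d\mu&&\text{if }\ \eps k_{l'}\le1,\label{low}\\
\Big|\int W\sum_{j=l}^{l'}e_j\,d\mu\Big|&\le C\int w\,d\mu&&\text{if }\ \eps k_l\ge1.\label{high}
\end{align}
\end{lemma}

\begin{proof}
All the test functions below vanish to high order at the center of the disc and belong to $\C^2(\overline\Omega)$. For $k\ge k_l/2$ we have $L(we^{-ky})\ge\frac12k^2we^{-ky}$. So \eqref{invariant} gives
\begin{equation}\label{strip}
\int we^{-ky}\,d\hat m\le\Big(\frac4k+\frac{\eps k_l^2}{k^2}\Big)\int w\,d\mu .
\end{equation}

Suppose that $\eps k_{l'}\le1$. Define $\Xi$ by $\Xi''=\chi$ and $\Xi=0$ on $[2,\infty)$, so that $\Xi'(0)=-1$. Put
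$$
G=\sum_{j=l}^{l'}e^{\ii k_jz},\qquad U=\sum_{j=l}^{l'}\frac{e^{\ii k_jz}-\omega_j\Xi(k_jy)}{k_j}.
$$
On the boundary $|W'U|\le Cw$ and $|\partial_\theta^2(WU)|\le Ck_{l'}w$. Therefore
\begin{equation}\label{BU}
\big(\partial_y+\tilde\beta\partial_\theta+\eps\partial_\theta^2\big)(WU)=-W\sum_{j=l}^{l'}\big((1-\ii\tilde\beta)e_j-\omega_j\big)+O(w).
\end{equation}

Outside the layers $L_0U=0$. Since $\ii qF'=h$, on the $j$th layer we have
$$
\begin{aligned}
&L_0U=\ii q(G'-F'),&&|L_0U|\le Ck_j\big(M^{l-j}+M^{j-l'}\big)&&\text{if }l\le j\le l',\\
&L_0U=\ii qG',&&|L_0U|\le Ck_le^{-k_ly/2}&&\text{if }j<l,\\
&L_0U=\ii qG',&&|L_0U|\le Ck_{l'}&&\text{if }j>l'.
\end{aligned}
$$
In addition, $|L(WU)-WL_0U|\le Cwk_l\sum_{j=l}^{l'}e^{-k_jy}$. Altogether,
$$
|L(WU)|\le Cw\sum_{j=l}^{l'}\big(M^{l-j}+M^{j-l'}\big)k_je^{-k_jy/2}.
$$
By \eqref{strip}, the $\hat m$-integral of the right-hand side is at most $C\int w\,d\mu$. Now \eqref{low} follows from \eqref{invariant} and \eqref{BU}.

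Suppose that $\eps k_l\ge1$. For $j\ge l$ take $\phi=We^{\ii k_jz}/(\eps k_j^2)$. The boundary integrand in \eqref{invariant} is $-We_j+O(M^{l-j}w)$, and $|L\phi|\le C\eps^{-1}we^{-k_jy}$. By \eqref{strip}, $|\int We_j\,d\mu|\le CM^{l-j}\int w\,d\mu$. Summation over $j$ gives \eqref{high}.
\end{proof}

This lemma explains the definition \eqref{beta-def}. For a constant $\tilde\beta$ and $\eps=0$, it suggests that $F_s\approx\eta_sN_s/(1-\ii\tilde\beta)$ at $\mu$-typical points. Then $\psi_s$ detects the sign of $\tilde\beta-\beta_{s-1}$ and reinforces it. The next lemma shows that a bias at an arbitrarily fine scale travels in this way up to the first block.

Put $\CW_s=\CW(10k_{J_s})$; these classes increase with $s$.

\begin{lemma}\label{cascade}
Let $S\ge1$ and $\eps k_{J_S}\le1$, and let $(m,\mu)$ be an invariant pair for $(\tilde\beta,\eps)$. Suppose that, for one choice of sign, the inequality
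\begin{equation}\label{bias}
\int\big|\tilde\beta-(\beta_s\pm T_s)\big|\,w\,d\mu\le\delta_s\int w\,d\mu\qquad\forall w\in\CW_s
\end{equation}
holds with $s=S$. Then, with the same sign, $\pm\int\psi_1\,d\mu\ge\frac12\mu(\partial\Omega)$.
\end{lemma}

\begin{proof}
We treat the upper sign; the other case is symmetric. It is enough to show that \eqref{bias}, for an index $1\le s\le S$, implies
\begin{equation}\label{vote}
\int(1-\psi_s)\,w\,d\mu\le\eta_s^3\int w\,d\mu\qquad\forall w\in\CW_{s-1}.
\end{equation}
Indeed, for $s\ge2$ we have
$$
\tilde\beta-\beta_{s-1}-T_{s-1}=(\tilde\beta-\beta_s-T_s)-\delta_s(1-\psi_s),\qquad\delta_s(1+\eta_s^3)=\eta_s^3T_{s-1}\le\delta_{s-1}.
$$
So \eqref{bias} then holds for $s-1$. By downward induction we reach \eqref{vote} with $s=1$, and we take $w=1$.

Fix $w\in\CW_{s-1}$ with $\int w\,d\mu=1$. For $j,l\in I_s$ put
$$
\beta^*=\beta_{s-1}+T_s,\qquad v_j=(1-\ii\beta^*)e_j-\eta_s,\qquad V_l=\sum_{j\in I_s,\ j\le l}v_j,
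$$
and let $V_{J_{s-1}}=0$. By \eqref{beta-der}, $|v_j|+|v_j'|/k_j+|v_j''|/k_j^2\le C$. We estimate
$$
Y^2=\max_{l\in I_s}\int\big(N_s+|V_l|^2\big)\,w\,d\mu .
$$
With all indices in $I_s$, we have
\begin{gather*}
|V_l|^2=\sum_{j\le l}|v_j|^2+2\operatorname{Re}\sum_{j<l}\overline{v_j}\sum_{j<j'\le l}v_{j'},\\
v_{j'}=\big((1-\ii\tilde\beta)e_{j'}-\omega_{j'}\big)+\ii(\tilde\beta-\beta^*)e_{j'} .
\end{gather*}
For each $j$, apply \eqref{low} to the range $j<j'\le l$, with $W$ a fixed small multiple of $w\overline{v_j}$. This gives
$$
\int|V_l|^2w\,d\mu\le CN_s+2\sum_{j'\in I_s}\int|\tilde\beta-\beta^*|\,|V_{j'-1}|\,w\,d\mu .
$$

Since $N_s\ge\eta_1^{-6}$ is large, $(N_s+|V_{j'-1}|^2)^{1/2}\in\CW(k_{J_s})$. Its product with $w$ lies in $\CW_s$ and may be used as a weight in \eqref{bias}. Also $|\tilde\beta-\beta^*|\le|\tilde\beta-\beta_s-T_s|+\delta_s$. Hence each integral in the last sum is at most $2\delta_sY$, and $Y^2\le CN_s+4\delta_sN_sY$. By \eqref{As},
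\begin{equation}\label{Y}
Y^2\le CN_s+C\delta_s^2N_s^2\le C\eta_s^4A_s^2 .
\end{equation}

Finally, write $V=V_{J_s}$. Then
$$
(1-\ii\beta_{s-1})F_s=\Big(1+\frac{\ii T_s}{1-\ii\beta^*}\Big)(\eta_sN_s+V).
$$
As $|\beta^*|\le\frac12$, it follows that $t_s\ge\frac45-2|V|/A_s$. Thus $t_s\ge\frac12$, and so $\psi_s=1$, wherever $|V|\le A_s/8$. Consequently $1-\psi_s\le128|V|^2/A_s^2$ everywhere. By \eqref{Y}, the left-hand side of \eqref{vote} is at most $C\eta_s^4$. This is at most $\eta_s^3$ because $\eta_1$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
\textit{Step 1. Two ways of creating a bias.} For each sign, consider two sequences of regular problems:
\begin{itemize}
\item[(a)] $\tilde\beta=\beta_S\pm T_S$ and $\eps=0$, where $S\to\infty$;
\item[(b)] $\tilde\beta=\beta$ and $\eps=1/k_{J_S}$, where $S=S_l$, $(-1)^l=\pm1$ and $l\to\infty$.
\end{itemize}
We claim that \eqref{bias} holds with $s=S$. In case (a) this is trivial.

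In case (b), let $s>S$ and $w\in\CW_S$. Expand $|F_s|^2$ as above and use \eqref{high}, with $W$ a small multiple of $w\overline{e_j}$. We get $\int|F_s|^2w\,d\mu\le CN_s\int w\,d\mu$. Wherever $|F_s|\le A_s/12$ we have $|t_s|\le\frac16$, and so $\psi_s=\xi_s$. By \eqref{As},
$$
\int|\psi_s-\xi_s|\,w\,d\mu\le C\eta_s^4\int w\,d\mu\le\tfrac12\eta_S^3\int w\,d\mu .
$$
Moreover,
$$
\big|\beta-(\beta_S\pm T_S)\big|\le\sum_{S_l<s\le S_{l+1}}\delta_s|\psi_s-\xi_s|+2T_{S_{l+1}} .
$$
Together with \eqref{runs}, these two inequalities prove the claim.

\medskip
\textit{Step 2. Two invariant measures.} Fix case (a) or case (b). By Lemma~\ref{bounds}, along subsequences the invariant pairs converge weakly to pairs $(m^\pm,\mu^\pm)$, the first components weakly in $L^2(\Omega)$. Both limits satisfy \eqref{invariant} with $\tilde\beta=\beta$ and $\eps=0$, and $m^\pm$ are probability densities. The test function $|x|^2$ shows that $\mu^\pm\ne0$. By Lemma~\ref{cascade},
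$$
\int\psi_1\,d\mu^+>0>\int\psi_1\,d\mu^- .
$$
Test functions that vanish on $\partial\Omega$ show that $m$ determines $\mu$ in \eqref{invariant}. Hence $m^+\ne m^-$.

\medskip
\textit{Step 3. Two resolvents.} The solution operators satisfy $\sup|Rf|\le C\|f\|_{L^2(\Omega)}$ by Lemma~\ref{bounds}. Using interior estimates and a diagonal argument, we pass to subsequences along which, for every bounded $f$, the solutions converge locally uniformly to functions $R^\pm f\in W^2_{p,\mathrm{loc}}(\Omega)$. In the limit,
$$
\CL R^\pm f=f,\qquad|R^\pm f|\le\sup|f|,\qquad\int R^\pm f\,dm^\pm=\int f\,dm^\pm .
$$

Suppose that $R^+=R^-$ on $\C_0^\infty(\Omega)$, and hence on all bounded functions. Take $f=\operatorname{sign}(m^+-m^-)$ and $u=R^\pm f$. Then $|u|\le1$ and
$$
\int u\,(m^+-m^-)\,dx=\int|m^+-m^-|\,dx .
$$
The function $m^+-m^-$ takes both signs on sets of positive measure. So $u$ takes both values $1$ and $-1$ inside $\Omega$. But $1-u\ge0$ and $\CL(1-u)\ge0$, which contradicts the strong maximum principle.

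Thus, in each of the cases (a) and (b), the functions with $R^+f=R^-f$ form a proper subspace of $\C_0^\infty(\Omega)$. Choose $f$ outside both subspaces. Case (a) and Lemma~\ref{limit} give statement 1, and case (b) gives statement 2.

\medskip
\textit{Step 4. Two diffusions.} In case (a), choose $x^0\in\Omega$ with $R^+f(x^0)\ne R^-f(x^0)$. For each of the smooth fields there is a reflecting diffusion $(X,\ell)$ with $\rho=0$ starting at $x^0$ \cite{SV71}, and it satisfies \eqref{resolvent}.

The process $\frac12(1-|X|^2)$ is the sum of $\ell$ and an It\^o process with uniformly bounded coefficients. Skorokhod's formula for reflection on the half-line therefore controls the moments and the modulus of continuity of $\ell$, and then those of $X$. So the laws of $(X,\ell)$ are tight.

The $a^{ij}$ are continuous and the fields converge uniformly, so the martingale property and the condition on the support of $d\ell$ pass to the limit. By the $L^2$ bound of Lemma~\ref{bounds}, the limit processes spend no time on $\partial\Omega$. We obtain two reflecting diffusions for $\beta$, for which the left-hand side of \eqref{resolvent} equals $R^+f(x^0)$ and $R^-f(x^0)$ respectively. This proves statement 3.
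\end{proof}

\begin{remark}
Statements 1 and 3 extend to every $n\ge3$ if a smooth interior drift is allowed. Take the solid of revolution $\{(x_1,x'')\colon x_1^2+(|x''|-2)^2<1\}$. Let the planar operators act in the variables $(x_1,|x''|)$, and add to the interior operator the Laplacian along the spheres $|x''|=\mathrm{const}$. The strong solutions of case {\rm(a)} lift to this domain, and Lemma~\ref{limit} and Step~4, with $\varrho$ in place of $\frac12(1-|x|^2)$, apply to them.
\end{remark}

\section{Open problems}

The threshold found here is the one for the whole class of continuous, or \textit{VMO}, principal coefficients. If $a^{ij}$ have a prescribed modulus $\omega$, both proofs suggest that the deciding quantity is
$$
\sigma(r)^2\int_r^1\omega(t)^2\,\frac{dt}t .
$$
In particular, we expect uniqueness for all continuous fields exactly when $\omega$ satisfies the square Dini condition. We have not proved this.

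It would be desirable to extend Theorem~\ref{main} to the coefficients of \cite{ANPS22}, which are measurable in time and \textit{VMO} in space. The first difficulty is the time lag in the parabolic version of \eqref{doubling}.

Finally, \cite{ANPS21,ANPS22} and the present paper treat the two extreme cases, in which the boundary diffusion is uniformly nondegenerate or absent. We do not know whether \eqref{B2} still gives uniqueness when a smooth boundary diffusion degenerates only on a part of $\partial\Omega$, or only in some directions.

\begin{thebibliography}{99}

\bibitem{ADN59} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I, \textit{Comm. Pure Appl. Math.} 12 (1959), 623--727.

\bibitem{AN00} D.E. Apushkinskaya, A.I. Nazarov, A survey of results on nonlinear Venttsel problems, \textit{Appl. Math.} 45 (2000), 69--80.

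\bibitem{ANPS21} D.E. Apushkinskaya, A.I. Nazarov, D.K. Palagachev, L.G. Softova, Venttsel boundary value problems with discontinuous data, \textit{SIAM J. Math. Anal.} 53 (2021), 221--252; arXiv:1907.03017.

\bibitem{ANPS22} D.E. Apushkinskaya, A.I. Nazarov, D.K. Palagachev, L.G. Softova, Nonstationary Venttsel problems with discontinuous data, arXiv:2211.09232.

\bibitem{AIPP15} K. Astala, O. Ivrii, A. Per\"al\"a, I. Prause, Asymptotic variance of the Beurling transform, \textit{Geom. Funct. Anal.} 25 (2015), 1647--1687.

\bibitem{Ba84} P. Bauman, Positive solutions of elliptic equations in nondivergence form and their adjoints, \textit{Ark. Mat.} 22 (1984), 153--173.

\bibitem{BG80} H. Brezis, T. Gallouet, Nonlinear Schr\"odinger evolution equations, \textit{Nonlinear Anal.} 4 (1980), 677--681.

\bibitem{CMP20} P.-E. Chaudru de Raynal, S. Menozzi, E. Priola, Weak well-posedness of multidimensional stable driven SDEs in the critical case, arXiv:2001.04211.

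\bibitem{CFL91} F. Chiarenza, M. Frasca, P. Longo, Interior $W^{2,p}$ estimates for nondivergence elliptic equations with discontinuous coefficients, \textit{Ricerche Mat.} 40 (1991), 149--168.

\bibitem{CFL93} F. Chiarenza, M. Frasca, P. Longo, $W^{2,p}$-solvability of the Dirichlet problem for nondivergence elliptic equations with VMO coefficients, \textit{Trans. Amer. Math. Soc.} 336 (1993), 841--853.

\bibitem{DL18} H. Dong, Z. Li, On the $W^2_p$ estimate for oblique derivative problem in Lipschitz domains, arXiv:1808.02124.

\bibitem{Es94} L. Escauriaza, Weak type-$(1,1)$ inequalities and regularity properties of adjoint and normalized adjoint solutions to linear nondivergence form operators with VMO coefficients, \textit{Duke Math. J.} 74 (1994), 177--201.

\bibitem{GT01} D. Gilbarg, N.S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

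\bibitem{Lie87} G.M. Lieberman, Local estimates for subsolutions and supersolutions of oblique derivative problems for general second order elliptic equations, \textit{Trans. Amer. Math. Soc.} 304 (1987), 343--353.

\bibitem{Lie13} G.M. Lieberman, \textit{Oblique Derivative Problems for Elliptic Equations}, World Scientific, 2013.

\bibitem{Ma85} N.G. Makarov, On the distortion of boundary sets under conformal mappings, \textit{Proc. London Math. Soc.} 51 (1985), 369--384.

\bibitem{MP98} A. Maugeri, D.K. Palagachev, Boundary value problem with an oblique derivative for uniformly elliptic operators with discontinuous coefficients, \textit{Forum Math.} 10 (1998), 393--405.

\bibitem{MMS82} L. Modica, S. Mortola, S. Salsa, A nonvariational second order elliptic operator with singular elliptic measure, \textit{Proc. Amer. Math. Soc.} 84 (1982), 225--230.

\bibitem{Na97} N. Nadirashvili, Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators, \textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 24 (1997), 537--550.

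\bibitem{St79} J.-O. Str\"omberg, Bounded mean oscillation with Orlicz norms and duality of Hardy spaces, \textit{Indiana Univ. Math. J.} 28 (1979), 511--544.

\bibitem{SV69} D.W. Stroock, S.R.S. Varadhan, Diffusion processes with continuous coefficients. I, II, \textit{Comm. Pure Appl. Math.} 22 (1969), 345--400, 479--530.

\bibitem{SV71} D.W. Stroock, S.R.S. Varadhan, Diffusion processes with boundary conditions, \textit{Comm. Pure Appl. Math.} 24 (1971), 147--225.

\bibitem{Ta20} K. Taira, Oblique derivative problems and Feller semigroups with discontinuous coefficients, \textit{Ricerche Mat.}, published online 2020.

\bibitem{V59} A.D. Venttsel, On boundary conditions for multidimensional diffusion processes, \textit{Theory Probab. Appl.} 4 (1959), 164--177.

\end{thebibliography}

\end{document}
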